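\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\marg}{marg}
\newenvironment{pf}[1]{\par\medskip\noindent\textbf{#1}. }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Cautious Belief and Iterated Admissibility: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Catonini and De Vito that, in a lexicographic type structure which is terminal for the finite ones, the strategies consistent with cautious rationality and common cautious belief in cautious rationality are exactly the iteratively admissible ones. The proof selects one type for each strategy and establishes a double inclusion by a single induction in the given structure. It covers all finite orders and the limit, and it needs no result on the preservation of epistemic conditions by type morphisms. The same induction applies when cautiousness is transparent.
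\end{abstract}

\section{Introduction}

\emph{Iterated admissibility} (henceforth IA) removes from a finite game, round after round, all the weakly dominated strategies. A player who reasons in this way must regard every strategy of her co-players as possible, and must also set aside those already removed. The \emph{lexicographic probability systems} (henceforth LPS's) of Blume et al.\ (1991a) allow her to do both. Brandenburger, Friedenberg and Keisler (2008, henceforth BFK) used them to give epistemic conditions for each finite round of IA. They also found that, under some hypotheses on the game, their conditions cannot hold at all orders at once in a complete and continuous type structure.

Catonini and De Vito (2023, henceforth CDV) obtain a characterization that extends to the limit, based on their notion of \emph{cautious belief}. Their main theorem concerns any type structure into which every finite type structure can be mapped by a type morphism. It says that cautious rationality and $(m-1)$th-order cautious belief in cautious rationality correspond to $m$ rounds of IA, and that common cautious belief corresponds to IA itself.

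CDV's proof has two stages. The first builds a finite type structure and shows by induction that the characterization holds there. The second carries the conclusion to the given structure. Since cautious belief is not monotone, this takes two invariance lemmas, a restricted monotonicity property, and another induction in which the dominance argument is repeated.

\paragraph{Our contribution}

We prove the same theorem (Theorem \ref{main} below) in one stage. We select a type $\varphi_i(s_i)$ of the given structure for each strategy $s_i$, and we show that
\[
\{(s_i,\varphi_i(s_i)):s_i\in S_i^m\}\ \subseteq\ R_i^m\ \subseteq\ S_i^m\times T_i ,
\]
where $S_i^m$ is the set of strategies that survive $m$ rounds, $T_i$ is the type space, and $R_i^m$ is the $m$th epistemic event. The two inclusions are exactly what is needed to continue the induction. The finite structure serves only to produce $\varphi_i$. Its own epistemic events are never computed, so there is nothing to transfer.

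The game-theoretic part is shorter as well. It rests on one observation (Lemma \ref{upper}): if an LPS gives priority to the co-players' survivors of each previous round, then its best replies survive the current round. We use this observation twice. It yields the right-hand inclusion. It also shows that a strategy which does as well as all the surviving ones under such an LPS is a best reply, which is what the left-hand inclusion requires. This dispenses with two results that CDV import, namely Lemma E.1 of BFK and Proposition 1 of Blume et al.\ (1991b). Beyond basic measure theory, we rely only on the separation of convex sets in Euclidean space.

\paragraph{Related literature}

The theorem and its epistemic notions are due to CDV, whose proof is the simplest earlier one that we know. We keep, with small changes, their finite structure: types are strategies, beliefs lie on the diagonal, and the measures that justify a strategy in the successive rounds are listed in reverse order. Strategies already serve as types in BFK's analysis of self-admissible sets, and finite models for IA appear in Perea (2012) and Halpern and Pass (2019). The idea of mapping a finite structure into a rich one comes from Friedenberg and Keisler (2021), who study strict dominance. Yang (2015) obtains a related characterization of IA with the notion of weak assumption.

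Taken together, our Lemmas \ref{upper} and \ref{lower} are essentially Stahl's (1995) equivalence between IA and lexicographic rationalizability. We prove them in full and claim no novelty for their statements. The one-round argument behind Lemma \ref{upper} is standard; a recent instance is in Kambhampati (2026). What we add is the direct route from these facts to the theorem, along with the brief derivation of Lemma \ref{lower} from Lemma \ref{upper}.

\paragraph{Structure of the paper}

Sections \ref{sec:IA}--\ref{sec:CB} recall the definitions. Section \ref{sec:main} states and proves the theorem, and then its variant with transparency of cautiousness. Section \ref{sec:disc} compares the two proofs and exhibits a structure that satisfies the hypothesis. Appendix A verifies two standard facts, and Appendix B proves the two lemmas.

\section{Iterated admissibility}\label{sec:IA}

Fix a finite game $G:=\langle I,(S_i,\pi_i)_{i\in I}\rangle$ with at least two players, non-empty strategy sets $S_i$, and payoff functions $\pi_i:S\to\mathbb{R}$. Given sets $(X_i)_{i\in I}$, the symbols $X$ and $X_{-i}$ stand for $\prod_{i\in I}X_i$ and $\prod_{j\neq i}X_j$. We write $\mathcal{M}(X)$ for the Borel probability measures on a space $X$, and we extend $\pi_i$ to $\mathcal{M}(S_i)\times\mathcal{M}(S_{-i})$ by taking expectations. Finite sets are discrete.

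\begin{definition}
Let $Q=\prod_{i\in I}Q_i\subseteq S$ be non-empty. A strategy $s_i\in Q_i$ is \textbf{admissible with respect to} $Q$ if there is no $\sigma_i\in\mathcal{M}(S_i)$ with $\sigma_i(Q_i)=1$ such that $\pi_i(\sigma_i,s_{-i})\geq\pi_i(s_i,s_{-i})$ for all $s_{-i}\in Q_{-i}$, with at least one strict inequality.
\end{definition}

Put $S_i^0:=S_i$, let $S_i^{m+1}$ consist of the strategies in $S_i^m$ that are admissible with respect to $S^m$, and put $S_i^\infty:=\bigcap_m S_i^m$. Every $S_i^m$ is non-empty: inductively, a maximizer of $\sum_{s_{-i}\in S_{-i}^m}\pi_i(\cdot,s_{-i})$ over $S_i^m$ belongs to $S_i^{m+1}$.

We use one direction of Lemma 4 in Pearce (1984). Appendix A recalls its proof.

\begin{proposition}\label{pearce}
If $s_i$ is admissible with respect to $Q$, then some $\nu\in\mathcal{M}(S_{-i})$ with $\Supp\nu=Q_{-i}$ satisfies $\pi_i(s_i,\nu)\geq\pi_i(s_i',\nu)$ for all $s_i'\in Q_i$.
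\end{proposition}

\section{Lexicographic beliefs and type structures}

An \textbf{LPS} on a Polish space $X$ is a finite, non-empty sequence $\bar\mu=(\mu^1,\dots,\mu^n)$ in $\mathcal{M}(X)$. The set $\mathcal{N}(X)$ of LPS's is the topological sum of the spaces $\mathcal{M}(X)^n$, where $\mathcal{M}(X)$ has the weak* topology. Images under Borel maps, and marginals in particular, are taken component by component.

\begin{definition}
A \textbf{type structure} $\mathcal{T}:=\langle S_i,T_i,\beta_i\rangle_{i\in I}$ specifies, for each $i$, a Polish space $T_i$ and a Borel map $\beta_i:T_i\to\mathcal{N}(S_{-i}\times T_{-i})$. It is \textbf{finite} if every $T_i$ is finite.
\end{definition}

The \textbf{first-order belief} of a type $t_i$ is the marginal of $\beta_i(t_i)$ on $S_{-i}$, written $\marg\beta_i(t_i)$.

\begin{definition}
A \textbf{type morphism} from $\mathcal{T}^\circ:=\langle S_i,T_i^\circ,\beta_i^\circ\rangle_{i\in I}$ to $\mathcal{T}$ is a profile of Borel maps $\varphi_i:T_i^\circ\to T_i$ such that, for all $i$ and $t_i\in T_i^\circ$, the LPS $\beta_i(\varphi_i(t_i))$ is the image of $\beta_i^\circ(t_i)$ under $(s_{-i},t_{-i})\mapsto(s_{-i},\varphi_{-i}(t_{-i}))$, where $\varphi_{-i}:=(\varphi_j)_{j\neq i}$. The structure $\mathcal{T}$ is \textbf{terminal with respect to} a class of type structures if each member of the class has a type morphism to $\mathcal{T}$.
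\end{definition}

\section{Cautiousness and cautious belief}\label{sec:CB}

\subsection{Rationality and cautiousness}

For $x,y\in\mathbb{R}^n$, write $x\geq_L y$ if $x=y$ or the first non-zero coordinate of $x-y$ is positive. A strategy $s_i$ is a \textbf{best reply} to $\bar\nu=(\nu^1,\dots,\nu^n)\in\mathcal{N}(S_{-i})$ if
\[
\big(\pi_i(s_i,\nu^l)\big)_{l=1}^n\ \geq_L\ \big(\pi_i(s_i',\nu^l)\big)_{l=1}^n\qquad\text{for all }s_i'\in S_i .
\]
Best replies exist, because $\geq_L$ is a total order and $S_i$ is finite.

Borrowing a term from Asheim and Dufwenberg (2003), we say that $\bar\nu$ \textbf{fully believes} $F\subseteq S_{-i}$ \textbf{at level} $\ell\in\{1,\dots,n\}$ if $\bigcup_{l\leq\ell}\Supp\nu^l=F$, and that it \textbf{fully believes} $F$ if it does so at some level. It has \textbf{full support} if it fully believes $S_{-i}$.

\begin{definition}
A pair $(s_i,t_i)$ is \textbf{rational} if $s_i$ is a best reply to $\marg\beta_i(t_i)$. A type $t_i$ is \textbf{cautious} if $\marg\beta_i(t_i)$ has full support.
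\end{definition}

\subsection{Cautious belief}

An \textbf{event} is a Borel set, and $\Proj$ denotes projection.

\begin{definition}\label{def:CB}
A type $t_i$ with $\beta_i(t_i)=(\mu^1,\dots,\mu^n)$ \textbf{cautiously believes} an event $E\subseteq S_{-i}\times T_{-i}$ if, for some level $\ell\in\{1,\dots,n\}$,
\begin{description}
\item[(i)] $\mu^l(E)=1$ for all $l\leq\ell$;
\item[(ii)] for each $s_{-i}\in\Proj_{S_{-i}}E$, there is $l\leq\ell$ with $\mu^l\big(E\cap(\{s_{-i}\}\times T_{-i})\big)>0$.
\end{description}
\end{definition}

Suppose that (i) holds. For $l\leq\ell$, the probability in (ii) is then the marginal probability of $s_{-i}$ under $\mu^l$, and it is zero if $s_{-i}\notin\Proj_{S_{-i}}E$. So the union of the supports of the first $\ell$ marginals is contained in $\Proj_{S_{-i}}E$, and (ii) is the reverse inclusion. This gives the following restatement, also noted by CDV.

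\begin{remark}\label{rem}
Condition (ii) of Definition \ref{def:CB} can be replaced by: $\marg\beta_i(t_i)$ fully believes $\Proj_{S_{-i}}E$ at level $\ell$. In particular, cautiousness is the same as cautious belief in $S_{-i}\times T_{-i}$.
\end{remark}

\section{Epistemic analysis}\label{sec:main}

\subsection{The characterization of IA}

Given a type structure $\mathcal{T}$, let $R_i^1$ be the set of rational pairs $(s_i,t_i)$ with $t_i$ cautious. For $m\geq1$, put
\[
R_i^{m+1}:=\{(s_i,t_i)\in R_i^m: t_i\text{ cautiously believes }R_{-i}^m\},
\]
and put $R_i^\infty:=\bigcap_{m\geq1}R_i^m$. These sets are events (Appendix A). The product of the sets $R_i^\infty$ is \textbf{cautious rationality and common cautious belief in cautious rationality}. With the convention $R_i^0:=S_i\times T_i$, Remark \ref{rem} gives, for $m\geq1$,
\begin{equation}\label{unfold}
R_i^m=\{(s_i,t_i)\text{ rational}: t_i\text{ cautiously believes }R_{-i}^k\text{ for all }0\leq k<m\}.
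\end{equation}

\begin{theorem}[CDV, Theorem 1]\label{main}
Let $\mathcal{T}$ be terminal with respect to the finite type structures. Then:
\begin{description}
\item[(i)] $\prod_{i\in I}\Proj_{S_i}R_i^m=\prod_{i\in I}S_i^m$ for every $m\geq1$;
\item[(ii)] $\prod_{i\in I}\Proj_{S_i}R_i^\infty=\prod_{i\in I}S_i^\infty$.
\end{description}
\end{theorem}

The proof uses two lemmas, which concern the game alone and are proved in Appendix B.

\begin{lemma}\label{upper}
Let $m\geq0$. If $\bar\nu\in\mathcal{N}(S_{-i})$ fully believes $S_{-i}^k$ for all $0\leq k<m$, then every best reply to $\bar\nu$ belongs to $S_i^m$.
\end{lemma}

The second lemma is a converse in which the LPS does not depend on $m$.

\begin{lemma}\label{lower}
For each $s_i\in S_i$ there is a full-support $\bar\nu_{s_i}\in\mathcal{N}(S_{-i})$ such that, whenever $m\geq1$ and $s_i\in S_i^m$,
\begin{description}
\item[(a)] $\bar\nu_{s_i}$ fully believes $S_{-i}^k$ for all $0\leq k<m$;
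\item[(b)] $s_i$ is a best reply to $\bar\nu_{s_i}$.
\end{description}
\end{lemma}

\begin{pf}{Proof of Theorem \ref{main}}
Define a finite structure $\mathcal{T}^\circ$ by letting $T_i^\circ:=S_i$ and letting $\beta_i^\circ(s_i)$ be the image of $\bar\nu_{s_i}$ under $s_{-i}\mapsto(s_{-i},s_{-i})$. Take a type morphism $(\varphi_i)_{i\in I}$ from $\mathcal{T}^\circ$ to $\mathcal{T}$. Then
\begin{equation}\label{graph}
\beta_i(\varphi_i(s_i))\text{ is the image of }\bar\nu_{s_i}\text{ under }s_{-i}\mapsto(s_{-i},\varphi_{-i}(s_{-i})).
\end{equation}
In particular, the first-order belief of $\varphi_i(s_i)$ is $\bar\nu_{s_i}$. We claim that, for all $m\geq0$ and $i\in I$,
\begin{equation}\label{sandwich}
\{(s_i,\varphi_i(s_i)):s_i\in S_i^m\}\ \subseteq\ R_i^m\ \subseteq\ S_i^m\times T_i .
\end{equation}
This is trivial for $m=0$. Let $m\geq1$, and assume the claim for every player and every $k<m$. Then $\Proj_{S_{-i}}R_{-i}^k=S_{-i}^k$ for all $k<m$.

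\emph{Right-hand inclusion.} Let $(s_i,t_i)\in R_i^m$. By (\ref{unfold}) and Remark \ref{rem}, $s_i$ is a best reply to $\marg\beta_i(t_i)$, and this LPS fully believes $S_{-i}^k$ for all $k<m$. Lemma \ref{upper} gives $s_i\in S_i^m$.

\emph{Left-hand inclusion.} Let $s_i\in S_i^m$. The pair $(s_i,\varphi_i(s_i))$ is rational by Lemma \ref{lower}(b). Fix $k<m$. By Lemma \ref{lower}(a), $\bar\nu_{s_i}$ fully believes $S_{-i}^k=\Proj_{S_{-i}}R_{-i}^k$ at some level $\ell$. By (\ref{graph}), the first $\ell$ components of $\beta_i(\varphi_i(s_i))$ are therefore concentrated on the finite set $\{(s_{-i},\varphi_{-i}(s_{-i})):s_{-i}\in S_{-i}^k\}$, which is contained in $R_{-i}^k$ by the induction hypothesis. By Remark \ref{rem}, $\varphi_i(s_i)$ cautiously believes $R_{-i}^k$. Now (\ref{unfold}) gives $(s_i,\varphi_i(s_i))\in R_i^m$.

This proves (\ref{sandwich}). Intersecting over $m$ shows that it also holds for $m=\infty$. Projecting onto $S_i$ yields (i) and (ii).
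\end{pf}

\subsection{Transparency of cautiousness}

A type \textbf{certainly believes} an event if all the components of its LPS give the event probability one. Let $C_i^1$ be the set of pairs $(s_i,t_i)$ with $t_i$ cautious, let $C_i^{n+1}$ consist of the pairs in $C_i^n$ whose type certainly believes $C_{-i}^n$, and put $C_i^\infty:=\bigcap_nC_i^n$. Cautiousness is \textbf{transparent} at the states in $\prod_{i\in I}C_i^\infty$. Define $\hat R_i^m$ and $\hat R_i^\infty$ by the same recursion as $R_i^m$ and $R_i^\infty$, starting from $\hat R_i^1:=R_i^1\cap C_i^\infty$. The next statement contains both parts of CDV's Theorem 3.

\begin{theorem}\label{transp}
Let $\mathcal{T}$ be terminal with respect to the finite type structures in which all types are cautious. Then $\Proj_{S_i}\hat R_i^m=S_i^m$ for all $i\in I$ and all $m\in\{1,2,\dots\}\cup\{\infty\}$.
\end{theorem}

\begin{pf}{Proof}
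Each $\bar\nu_{s_i}$ has full support, so all the types of $\mathcal{T}^\circ$ are cautious and the morphism $(\varphi_i)_{i\in I}$ still exists. By (\ref{graph}), each $\varphi_i(s_i)$ is cautious and certainly believes $S_{-i}\times\varphi_{-i}(S_{-i})$. Induction on $n$ then gives $S_i\times\varphi_i(S_i)\subseteq C_i^n$ for all $i$ and $n$.

With $\hat R_i^0:=S_i\times T_i$, formula (\ref{unfold}) holds for the sets $\hat R_i^m$ once we add the requirement $(s_i,t_i)\in C_i^\infty$. We have just seen that every pair $(s_i,\varphi_i(s_i))$ meets this requirement. Hence the proof of (\ref{sandwich}) applies with $\hat R$ in place of $R$, and the conclusion follows as before.
\end{pf}

\section{Discussion}\label{sec:disc}

\subsection{Comparison with the original proof}

The two proofs share Proposition \ref{pearce}, Remark \ref{rem}, and the shape of the finite structure. The table lists the remaining steps of CDV's proof, with their numbering.

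\begin{center}
\begin{tabular}{|p{8.6cm}|p{5.4cm}|}
\hline
\textbf{Step in CDV} & \textbf{Counterpart here}\\ \hline
Induction that computes the epistemic events of the finite structure (Lemma 1) & None\\ \hline
Preservation of cautious belief by bimeasurable morphisms (Lemma 3), and quasi-monotonicity (Remark 3) & None\\ \hline
Invariance of rationality and cautiousness (Lemma 2) & The marginal in (\ref{graph})\\ \hline
Reduction of an LPS to one measure (Blume et al.\ 1991b), used in Proposition 1 and in both inductions & Lemma \ref{upper}, proved directly\\ \hline
Optimality against eliminated strategies (BFK, Lemma E.1) & Lemma \ref{lower}(b), from Lemma \ref{upper}\\ \hline
Induction in the terminal structure & The proof of (\ref{sandwich})\\ \hline
Stabilization of the events of the finite structure, for part (ii) & Intersection of (\ref{sandwich}) over $m$\\ \hline
\end{tabular}
\end{center}

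The double inclusion also shows why the non-monotonicity of cautious belief does no harm. Condition (i) of Definition \ref{def:CB} is easier to meet when the event is large, and it is secured by the lower bound in (\ref{sandwich}). Given (i), condition (ii) is easier to meet when the projection of the event is small, and it is secured by the upper bound. Nothing else about $R_{-i}^k$ matters.

\subsection{Existence of a terminal structure}

CDV point to the canonical space of lexicographic belief hierarchies as a structure that satisfies the hypothesis of Theorem \ref{main}. To see only that the hypothesis is not vacuous, the familiar device of a disjoint union is enough.

For each profile $N=(N_i)_{i\in I}$ of positive integers, let $P_N$ be the set of all profiles $p=(p_i)_{i\in I}$ of belief maps for the type spaces $\{1,\dots,N_i\}$. It is a finite product of spaces of LPS's, hence Polish. Let $T_i$ be the topological sum of the countably many spaces $P_N\times\{1,\dots,N_i\}$. Let $\beta_i(p,t_i)$ be the image of $p_i(t_i)$ under $(s_j,t_j)_{j\neq i}\mapsto(s_j,(p,t_j))_{j\neq i}$. The length of this LPS is locally constant, and each component is a finite sum of point masses whose weights and locations are continuous in $p$. So $\beta_i$ is continuous. The maps $t_i\mapsto(p,t_i)$ form a type morphism from the finite structure described by $p$, and every finite structure is of this form after relabeling its types.

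\section*{Appendix A. Two standard facts}

\begin{pf}{Proof of Proposition \ref{pearce}}
Let $K\subseteq\mathbb{R}^{Q_{-i}}$ be the convex cone generated by the vectors $\pi_i(s_i',\cdot)-\pi_i(s_i,\cdot)$, $s_i'\in Q_i$. It is finitely generated, hence closed. It does not meet the unit simplex $\Delta$ of $\mathbb{R}^{Q_{-i}}$: the coefficients of a common point, once normalized, would give a mixed strategy that contradicts admissibility. Strict separation yields a vector $q$ and a number $c$ with $q\cdot x<c<q\cdot y$ for all $x\in K$ and $y\in\Delta$. Since $0\in K$, we have $c>0$, so all the coordinates of $q$ are positive. Since $K$ is a cone, $q\cdot x\leq0$ on $K$. Normalize $q$ to obtain $\nu$.
\end{pf}

\begin{pf}{Measurability of the epistemic events}
For each event $E$, the map $\mu\mapsto\mu(E)$ is Borel (Kechris 1995, Theorem 17.24). So, on the Borel set of types $t_i$ whose LPS $(\mu^1,\dots,\mu^n)$ has a given length $n$, each $\mu^l(E)$ is a Borel function of $t_i$. Rationality with a fixed strategy, cautiousness, and cautious or certain belief in a fixed event are finite Boolean combinations of linear inequalities among such functions. (No type believes the empty event, in either sense.) Taking the union over $n$ shows that each of these conditions defines a Borel set. By induction, all the sets $R_i^m$, $C_i^m$ and $\hat R_i^m$ are Borel, and so are their countable intersections.
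\end{pf}

\section*{Appendix B. Proofs for Section \ref{sec:main}}

\begin{pf}{Proof of Lemma \ref{upper}}
Let $s_i$ be a best reply to $\bar\nu=(\nu^1,\dots,\nu^n)$, and suppose that $s_i\in S_i^k\setminus S_i^{k+1}$ for some $k<m$. Then some mixed strategy $\sigma_i$ does at least as well as $s_i$ everywhere on $S_{-i}^k$, and strictly better somewhere on it. Put
\[
d:=\big(\pi_i(s_i,\nu^l)-\pi_i(\sigma_i,\nu^l)\big)_{l=1}^n .
\]
Choose $\ell$ with $\bigcup_{l\leq\ell}\Supp\nu^l=S_{-i}^k$. The first $\ell$ coordinates of $d$ are non-positive and at least one of them is negative, so $d\not\geq_L0$. But $s_i$ is a best reply, so $d$ is a convex combination of vectors that are $\geq_L0$. Hence $d\geq_L0$, a contradiction.
\end{pf}

\begin{pf}{Proof of Lemma \ref{lower}}
If $s_i\notin S_i^1$, let $\bar\nu_{s_i}$ consist of the uniform measure. Otherwise, consider the sets $S^k$, $k\geq0$, for which $s_i\in S_i^{k+1}$. They are nested subsets of the finite set $S$, so the distinct ones can be listed as
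\[
Q^1\subset Q^2\subset\dots\subset Q^n=S .
\]
Strategy $s_i$ is admissible with respect to each $Q^l$. Let $\nu^l$ be the measure that Proposition \ref{pearce} gives for $Q^l$, and put $\bar\nu_{s_i}:=(\nu^1,\dots,\nu^n)$. This LPS fully believes $Q_{-i}^l$ at level $l$; in particular, it has full support. If $s_i\in S_i^m$ and $k<m$, then $S^k$ is on the list. This proves (a).

For (b), write $Q^1=S^h$ with $s_i\in S_i^{h+1}$, and let $s_i'$ be any best reply to $\bar\nu_{s_i}$. By (a) and Lemma \ref{upper}, $s_i'\in S_i^h=Q_i^1$, so $s_i'\in Q_i^l$ for every $l$. The choice of $\nu^l$ then gives $\pi_i(s_i,\nu^l)\geq\pi_i(s_i',\nu^l)$ for every $l$. Hence $s_i$ is a best reply too.
\end{pf}

\end{document}
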